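# A short proof that generalized Lamé operators are algebraically integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalykh, Etingof and Oblomkov proved that a strongly integrable generalized Lamé operator is algebraically integrable. Their proof uses regular holonomic systems, differential Galois theory and a criterion of Braverman, Etingof and Gaitsgory. We give a short direct proof, using only formal symbol calculus, three classical facts about complex tori and a dimension count. The proof does not use strong integrability, so it also proves their conjecture that every generalized Lamé operator is algebraically integrable.

## 1. Introduction

### Setting

Let $T=\mathbb C^n/\Gamma$ be a compact complex torus. Let $F$ be its field of meromorphic functions, and let $\mathcal D=F[\partial_1,\dots,\partial_n]$ be the ring of differential operators with coefficients in $F$. We consider
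$$L=-\Delta+u,\qquad u\in F,$$
under the following quasi-invariance hypothesis.

**(Q)** The poles of $u$ in $\mathbb C^n$ form a locally finite union of non-isotropic affine hyperplanes. Each such hyperplane $H$ carries an integer $m=m_H\ge1$. In orthonormal affine coordinates $(t,y)$ with $H=\{t=0\}$, near each point of $H$ lying on no other polar hyperplane,
$$u=\frac{m(m+1)}{t^2}+\sum_{j\ge0}u_j(y)\,t^j,\qquad u_1=u_3=\dots=u_{2m-1}=0 .$$

The *generalized Lamé operators* of [CEO] are the operators satisfying (Q) with $u=\sum_\alpha c_\alpha\wp(\alpha(x))$. Here the $\alpha$ are affine-linear functions and $T$ is a power of an elliptic curve.

Let $\mathcal A\subset\mathcal D$ be a finitely generated commutative algebra of Krull dimension $n$. Its *rank* is the dimension of the space of solutions of
$$P\psi=\lambda(P)\psi\qquad(P\in\mathcal A)\tag{1}$$
near a generic point of $T$, for a generic homomorphism $\lambda:\mathcal A\to\mathbb C$. In [BEG, §1.2] the rank is defined as that of $\mathcal D$ over $F\otimes\mathcal A$; we check both definitions. A commuting family of operators is *algebraically integrable* if it lies in such an algebra of rank one.

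### Previous results

The operator $L$ is *strongly integrable* if there are commuting operators $L_1=L,L_2,\dots,L_n\in\mathcal D$ whose principal symbols are independent of $x$ and have no common zero except $0$. The main theorem of Chalykh, Etingof and Oblomkov [CEO, Theorem 3.8] is:

> *A strongly integrable generalized Lamé operator is algebraically integrable.*

Combined with Cherednik's integrals [Che], it proves the Chalykh–Veselov conjecture [CV] on elliptic Calogero–Moser operators. The case $n=1$ is due to Gesztesy and Weikard [GW], and the Calogero–Moser case of type $A$ to Braverman, Etingof and Gaitsgory [BEG]. It is conjectured in [CEO, §2] that strong integrability can be dropped. The rational and trigonometric analogues of this conjecture are known [Cha, CFV].

The proof in [CEO] shows that the joint eigenvalue problem of the $L_i$ is holonomic with regular singularities and has trivial local monodromy. It deduces that the differential Galois group is commutative, and then applies the criterion of [BEG]. That criterion rests on two further theorems: the irreducibility of the generic $D$-module of an integrable system, and Makar-Limanov's theorem on centralizers. The later one-dimensional treatment [ER] follows the same route. I know of no other proof of the theorem for general $n$, and of no proof of the conjecture.

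### What is new

Let $Z$ be the centralizer of $L$ in $\mathcal D$, and let $Z_k\subset Z$ consist of the operators of order at most $k$.

**Theorem.** *Assume* (Q).

**(a)** *$Z$ is commutative. Its elements are holomorphic away from the poles of $u$, and their principal symbols are independent of $x$.*

**(b)** $\dim Z_k=k^n/n!+O(k^{n-1})$.

**(c)** *For some $k$, every finitely generated algebra $\mathcal A$ with $Z_k\subset\mathcal A\subset Z$ has Krull dimension $n$ and rank one.*

Taking $\mathcal A$ generated by $Z_k$ and $L_1,\dots,L_n$ gives [CEO, Theorem 3.8]. Taking $\mathcal A$ generated by $Z_k$ and $L$ gives the conjecture.

The proof uses no regular singularities, monodromy or differential Galois theory, and no result of [CEO] or [BEG]. We conjugate $L$ to a formal operator with constant coefficients (§§3–4). This produces many formal operators commuting with $L$, and linear algebra shows that enough of them are differential operators (§5).

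Several ideas are borrowed, although everything needed is proved below.

- Lemma 1 is the observation behind [CEO, Lemma 3.2].
- The space $W$ in Lemma 2 comes from [Cha, CFV]; see also [CEO, §5].
- The operator $K$ in Lemma 3 is a local version of Berest's formula for shift operators [B]; see also [BC].
- Lemma 4 is analogous to the quasi-periodic normalization of wave functions in [Sh, Kr].
- Section 5 is a several-variable version of an argument of Krichever [Kr, §3], which obtains commuting ordinary differential operators from a uniform bound on poles.

## 2. Preliminaries

### Three classical facts about $T$

Fix a finite cover of $T$ by open balls $U_a$, so small that their pairwise intersections are connected. Fix a lift of each ball to $\mathbb C^n$.

**(T1)** Holomorphic functions on $T$ are constant.

**(T2)** The functions in $F$ with poles bounded by a given divisor form a finite-dimensional space.

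**(T3)** For every additive cocycle $\gamma_{ab}\in\mathcal O(U_a\cap U_b)$ there are $h_a\in\mathcal O(U_a)$ such that each $\gamma_{ab}-h_a+h_b$ is constant.

Fact (T3) is the surjectivity of $H^1(T,\mathbb C)\to H^1(T,\mathcal O)$ [M, §1]. To recall the proof, write $\gamma_{ab}=\phi_a-\phi_b$ with smooth $\phi_a$. The forms $\bar\partial\phi_a$ patch to a $\bar\partial$-closed form on $T$. By Fourier expansion it equals $\bar\partial\phi+\sum c_i\,d\bar x_i$, with $\phi$ smooth on $T$ and $c_i\in\mathbb C$. Take $h_a=\phi_a-\phi-\sum c_i\bar x_i$.

### Formal symbols

Let $R_r$ be the space of rational functions of $\xi=(\xi_1,\dots,\xi_n)$ that are homogeneous of degree $r\in\mathbb Z$, and put $R=\bigoplus_r R_r$. Let $U$ be a connected open subset of $T$ or $\mathbb C^n$, with field of meromorphic functions $\mathcal M(U)$. The poles of an element of $\mathcal M(U)\otimes_{\mathbb C}R$ are, by definition, those of its coefficients in a $\mathbb C$-basis of $R$. Thus *poles and holomorphy always refer to $x$, never to $\xi$.*

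An *operator* on $U$ is a formal series
$$A=\sum_{r\le k}A_r,\qquad A_r\in\mathcal M(U)\otimes_{\mathbb C} R_r .$$
Its highest nonzero component is its *principal symbol*, and the degree of that component is its *order*. Operators form an associative ring under the usual composition rule
$$AB=\sum_{\beta\in\mathbb Z_{\ge0}^n}\frac1{\beta!}\,(\partial_\xi^\beta A)\cdot(\partial_x^\beta B),$$
which is a finite sum in each degree. Principal symbols multiply. An operator with principal symbol $1$ is invertible, by a geometric series. Differential operators are exactly the operators that are polynomial in $\xi$, with $\xi_i=\partial_i$.

An operator is *holomorphic* if all its components are holomorphic, and *constant* if they are all independent of $x$. Both classes are subrings, and constant operators commute with one another.

Put $\nabla=\sum_i\xi_i\,\partial/\partial x_i$ and $\Phi(A)=LA+A\Delta$. The composition rule gives
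$$\Phi(A)=-2\nabla A-\Delta_xA+uA,\qquad [L,A]=\Phi(A)-Au,$$
where $\nabla$ and $\Delta_x$ act on the components of $A$. Hence, if $A$ has order at most $r$,
$$\Phi(A)\equiv[L,A]\equiv-2\nabla A_r\quad\text{modulo operators of order}\le r.\tag{2}$$

**Lemma 1.** *If $\sigma\in\mathcal M(U)\otimes R$ has a pole of order $p\ge1$ along a hypersurface, then $\nabla\sigma$ has a pole of order $p+1$ along it.*

*Proof.* Near a generic point $x_0$ of the hypersurface, write $\sigma=h^{-p}\tau$. Here $h=0$ is a local equation with $dh(x_0)\ne0$, and $\tau$ is holomorphic with $\tau(x_0,\cdot)\ne0$. Then $\nabla\sigma=h^{-p-1}(-p\,\tau\nabla h+h\nabla\tau)$, and the bracket is nonzero at $x_0$. ∎

## 3. The local conjugating operator

Let $U$ be one of the balls $U_a$. Put
$$\delta=\prod_{H\cap U\neq\emptyset}t_H^{\,m_H},$$
where $t_H=0$ is an affine-linear equation of the polar hyperplane $H$. This is a polynomial.

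**Lemma 2.** *The differential operators $\delta L^j\delta$, $j\ge0$, are holomorphic on $U$.*

*Proof.* Poles occur in codimension one, so it suffices to work near a point lying on exactly one hyperplane $H$. Use the coordinates of (Q). Let $W\subset t^{-m}\mathcal O$ be the space of germs whose Laurent expansions in $t$ involve only exponents from
$$J=\{-m,-m+2,\dots,m-2\}\cup\{m,m+1,m+2,\dots\}.$$
Then $\delta\mathcal O\subset W\subset\delta^{-1}\mathcal O$.

We claim that $LW\subset W$. First,
$$\bigl(-\partial_t^2+m(m+1)t^{-2}\bigr)t^i=(m+i)(m+1-i)\,t^{i-2}.$$
The only $i\in J$ with $i-2\notin J$ are $-m$ and $m+1$, and for these the coefficient vanishes. Next, $\Delta_y$ does not change exponents. Finally, each term $u_j(y)t^j$ raises exponents by an even number or by at least $2m+1$, and such shifts preserve $J$. This proves the claim.

So $\delta L^j\delta$ maps $\mathcal O$ to $\mathcal O$. Applying it to monomials of increasing degree shows that its coefficients are holomorphic. ∎

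Call an operator $A$ *tame* if, near each point, there is a single holomorphic function $g\not\equiv0$ such that $gL^jA$ is holomorphic for all $j\ge0$. Tame operators are closed under sums and under right multiplication by holomorphic operators. By Lemma 2, $\delta$ is tame.

A *frame* on $U$ is an operator $K$ with principal symbol $1$ such that $\delta L^jK$ is holomorphic for all $j\ge0$. Frames are tame. If $K$ is a frame and $B$ is holomorphic with principal symbol $1$, then $KB$ is a frame.

**Lemma 3.** *Frames exist. If $K$ is a frame and $A$ is tame on a connected open subset of $U$, then $K^{-1}A$ is holomorphic there.*

*Proof.* Let $A$ be any operator, of order $r$ and with principal symbol $\sigma$. By the binomial formula and (2),
$$\Phi^j(A)=\sum_{i=0}^j\binom ji L^iA\,\Delta^{j-i}=(-2\nabla)^j\sigma+(\text{order}<r+j).\tag{3}$$

Let $\nu=\deg\delta$, and let $\delta_0$ be the top homogeneous part of the polynomial $\delta$. Then $\nabla^\nu\delta=\nu!\,\delta_0(\xi)$. Hence
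$$K=\Phi^\nu(\delta)\,\bigl((-2)^\nu\,\nu!\,\delta_0(\xi)\bigr)^{-1}$$
has principal symbol $1$. By (3) and Lemma 2, it is a frame.

Next we show that *the principal symbol $\sigma$ of a tame operator is holomorphic*. By (3), locally there is one $g$ such that $g\nabla^j\sigma$ is holomorphic for all $j$. If $\sigma$ had a pole, Lemma 1 would make the pole orders of the $\nabla^j\sigma$ unbounded, a contradiction.

Now let $K$ be any frame and let $A$ be tame. Suppose $K^{-1}A$ is not holomorphic. Split it at its highest non-holomorphic component, as $K^{-1}A=B+B'$ with $B$ holomorphic and the principal symbol of $B'$ not holomorphic. Then $KB'=A-KB$ is tame and has the same principal symbol as $B'$. This contradicts the previous paragraph. ∎

## 4. Gluing: proof of (a)

Write $\delta_a$ for the polynomial $\delta$ attached to $U_a$.

**Lemma 4.** *There are frames $K_a$ on $U_a$ such that all the operators $K_a^{-1}K_b$ on $U_a\cap U_b$ are constant.*

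*Proof.* For any choice of frames, the operators $G_{ab}=K_a^{-1}K_b$ are holomorphic by Lemma 3, and they satisfy $G_{ab}G_{bc}=G_{ac}$. Suppose that for some $r\ge1$
$$G_{ab}=\mu_{ab}+\gamma_{ab}+(\text{order}<-r).$$
Here $\gamma_{ab}$ is homogeneous of degree $-r$, and the $\mu_{ab}$ are constant operators with principal symbol $1$ satisfying $\mu_{ab}\mu_{bc}=\mu_{ac}$ on triple overlaps. This holds for $r=1$ with $\mu_{ab}=1$.

Comparing components of degree $-r$ gives $\gamma_{ab}+\gamma_{bc}=\gamma_{ac}$. Apply (T3) to each of the finitely many nonzero coefficients of this cocycle in a basis of $R_{-r}$. We obtain $h_a\in\mathcal O(U_a)\otimes R_{-r}$ such that $\kappa_{ab}=\gamma_{ab}-h_a+h_b$ is an additive cocycle independent of $x$.

Replace $K_a$ by $K_a(1+h_a)$, and $\mu_{ab}$ by $\mu_{ab}\exp(\kappa_{ab})$. Modulo order less than $-r$, the new $G_{ab}$ and the new $\mu_{ab}$ both equal the old $\mu_{ab}$ plus $\kappa_{ab}$. So the assumption now holds for $r+1$.

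Step $r$ changes only components of degree at most $-r$. The process therefore converges degree by degree to the required frames. ∎

Fix these frames and write $\mu_{ab}=K_a^{-1}K_b$. A constant operator $f$ commutes with every $\mu_{ab}$. Hence the local operators
$$\widehat f=K_a\,f\,K_a^{-1}$$
patch to an operator on $T$, with components in $F\otimes R$. The operators $\widehat f$ commute with one another, and $\widehat f$ has the same principal symbol as $f$. Since $\delta_a$ is tame, Lemma 3 gives the key bound on poles:
$$\delta_a\widehat f\,\delta_a=(\delta_aK_a)\,f\,(K_a^{-1}\delta_a)\quad\text{is holomorphic on }U_a.\tag{4}$$

**Lemma 5.** *$Z$ is the set of those $\widehat f$ that are differential operators. Every $\widehat f$ commutes with $L$.*

*Proof.* Let $P\in Z$. Then
$$L^jPK_a=(P\delta_a^{-1})(\delta_aL^jK_a).$$
The differential operator $P\delta_a^{-1}$ has finitely many coefficients, so locally they have a common denominator. Thus $PK_a$ is tame, and $B_a=K_a^{-1}PK_a$ is holomorphic by Lemma 3. On overlaps,
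$$B_a\mu_{ab}=\mu_{ab}B_b .$$
If all the $B_a$ have order at most $r$, this relation shows that their components of degree $r$ agree on overlaps. By (T1) these components equal a single $f_r\in R_r$. The holomorphic operators $B_a-f_r$ satisfy the same relation and have order at most $r-1$. Continuing, we find that every $B_a$ equals the constant operator $f=\sum f_r$. So $P=\widehat f$.

In particular $L$ itself has this form, and so it commutes with every $\widehat f$. ∎

Part (a) follows from Lemma 5 and (4).

## 5. Counting: proof of (b)

Fix a $\mathbb C$-linear map $\varepsilon:F\to\mathbb C$ with $\varepsilon(1)=1$. Applied to coefficients, it turns an operator on $T$ into a constant operator. By (T2), the space
$$E=\{e\in F:\ \varepsilon(e)=0,\ \text{and }\delta_a^2e\text{ is holomorphic on }U_a\text{ for all }a\}$$
has a finite basis $e_1,\dots,e_s$.

**Lemma 6.** *There is a nonzero homogeneous polynomial $q(\xi)$ of degree $s$ with the following property. If $\rho_1,\dots,\rho_s\in R$ and $\nabla\bigl(\sum e_i\rho_i\bigr)$ is polynomial in $\xi$, then every $q\rho_i$ is a polynomial.*

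*Proof.* Write $\nabla e_i=\sum_jM_{ij}(\xi)\,g_j(x)$, with finitely many $\mathbb C$-linearly independent $g_j\in F$ and linear forms $M_{ij}$.

The matrix $M$ has rank $s$ over $\mathbb C(\xi)$. Otherwise there would be a nonzero $\sigma\in E\otimes\mathbb C[\xi]$ with $\nabla\sigma=0$. By Lemma 1, $\sigma$ has no poles. By (T1) it is independent of $x$, so $\sigma=\varepsilon(\sigma)=0$, a contradiction.

Let $q$ be a nonzero $s\times s$ minor of $M$. The hypothesis says that every $\sum_i\rho_iM_{ij}$ is a polynomial. The conclusion follows from Cramer's rule. ∎

Put $N_k=\binom{k+n}{n}$, the dimension of the space of polynomials in $\xi$ of degree at most $k$. The graded space $Q=q^{-1}\mathbb C[\xi]/\mathbb C[\xi]$ satisfies
$$\sum_{r\le k}\dim Q_r=N_{k+s}-N_k=O(k^{n-1}).\tag{5}$$

The linear map $f\mapsto\varepsilon(\widehat f)-f$ lowers the order of constant operators. Hence $f\mapsto\varepsilon(\widehat f)$ is a bijection that preserves order. So for every polynomial $p(\xi)$ there is a unique operator $A^p$ of the form $\widehat f$ with $\varepsilon(A^p)=p$. It depends linearly on $p$ and has order $\deg p$.

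Fix $k\ge0$. For each integer $r\le k$, let $V_r$ be the space of polynomials $p$ of degree at most $k$ such that all components of $A^p$ of degree greater than $r$ are polynomial in $\xi$. (In negative degree, "polynomial" means zero.) By Lemma 5,
$$V_k\supset V_{k-1}\supset\cdots,\qquad \dim V_k=N_k,\qquad \bigcap_rV_r\cong Z_k .$$

Let $p\in V_r$ and $A=A^p$. Then $A$ is the sum of a differential operator, the component $A_r$, and terms of lower order. We read off three properties of $A_r$.

1. By the component of degree $r$ in (4), $\delta_a^2A_r$ is holomorphic on $U_a$ modulo polynomials in $\xi$.
2. Since $\varepsilon(A)=p$, the function $\varepsilon(A_r)$ is a polynomial in $\xi$.
3. By (2) and the component of degree $r+1$ in $[L,A]=0$, the function $\nabla A_r$ is polynomial in $\xi$.

By 1 and 2, the class of $A_r$ in $F\otimes(R/\mathbb C[\xi])$ lies in $E\otimes(R/\mathbb C[\xi])$. By 3 and Lemma 6, it lies in $E\otimes Q_r$. This class vanishes exactly when $p\in V_{r-1}$. Therefore
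$$\dim(V_r/V_{r-1})\le s\dim Q_r .$$
Summing over $r\le k$ and using (5), we obtain
$$N_k-s\,(N_{k+s}-N_k)\ \le\ \dim Z_k\ \le\ N_k .\tag{6}$$
This proves (b). ∎

*Example.* For the Lamé operator $-\partial^2+2\wp(x)$ we have $n=s=1$, and (6) gives $\dim Z_k\ge k$. This is sharp, since the commuting operators have orders $0,2,3,4,\dots$

## 6. Rank one: proof of (c)

Each $Z_k$ has a basis $P_1,\dots,P_d$ whose principal symbols $\sigma_1,\dots,\sigma_d\in\mathbb C[\xi]$ are linearly independent over $\mathbb C$, and hence over $F$. The $P_j$ are therefore left linearly independent over $F$. Since $k$ is arbitrary, the multiplication map $F\otimes Z\to\mathcal D$ is injective.

By (b) we can fix $k$ so that $d=\dim Z_k$ satisfies
$$2d>N_{k+1}.$$
Let $\mathcal A$ be a finitely generated algebra with $Z_k\subset\mathcal A\subset Z$. It is a commutative domain.

**Dimension.** For each $i$, the $2d$ polynomials $\sigma_j$ and $\xi_i\sigma_j$ have degree at most $k+1$, so they are linearly dependent. Hence $\xi_i\in\mathbb C(\sigma_1,\dots,\sigma_d)$. So some $n$ of the $\sigma_j$ are algebraically independent, and then so are the corresponding $P_j$. On the other hand, $n+1$ algebraically independent elements of $Z$ would make $\dim Z_l$ grow at least like $l^{n+1}$, contrary to (b). Thus $\mathcal A$ has Krull dimension $n$.

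**Rank.** The commutative domain $S=F\otimes_{\mathbb C}\mathcal A$ acts on $\mathcal D$ by $(g\otimes P)\cdot B=gBP$. By the injectivity above, the identity operator $\mathbf 1$ generates a free $S$-submodule.

For each $i$, the $2d$ operators $P_j$ and $\partial_iP_j$ have order at most $k+1$, so they are left linearly dependent over $F$. Since the $P_j$ alone are independent, this gives a relation
$$v_i\cdot\partial_i=v_i'\cdot\mathbf 1,\qquad v_i,v_i'\in S,\quad v_i\ne0 .$$
Put $v=v_1\cdots v_n$ and $w_i=v_i'/v_i\in S[v^{-1}]$. Left multiplication by $\partial_i$ extends to the localized module $\mathcal D[v^{-1}]$ by the Leibniz rule, and there $\partial_i\mathbf 1=w_i\cdot\mathbf 1$. So $S[v^{-1}]\cdot\mathbf 1$ is stable under $F$ and under all the $\partial_i$, and is therefore the whole module:
$$\mathcal D[v^{-1}]=S[v^{-1}]\cdot\mathbf 1\cong S[v^{-1}].\tag{7}$$
This is rank one in the sense of [BEG].

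Finally, let $\lambda:\mathcal A\to\mathbb C$ be a homomorphism such that the image of $v$ under $\mathrm{id}\otimes\lambda:S\to F$ is nonzero. Such $\lambda$ form a nonempty Zariski open set. Let $w_i^\lambda\in F$ be the image of $w_i$, and let $I\subset\mathcal D$ be the left ideal generated by the operators $P-\lambda(P)$, $P\in\mathcal A$.

Specializing (7) at $\lambda$ shows that $\dim_F\mathcal D/I=1$ and that $I$ contains the operators $\partial_i-w_i^\lambda$. These operators generate a left ideal of codimension at most one, so they generate $I$. Their commutators are functions lying in the proper ideal $I$, so they vanish.

Near a generic point of $T$, the system (1) is therefore equivalent to the compatible system $\partial_i\psi=w_i^\lambda\psi$, $i=1,\dots,n$. Its solutions are the constant multiples of
$$\psi=\exp\int\sum_iw_i^\lambda\,dx_i .$$
So $\mathcal A$ has rank one, and the Theorem is proved. ∎
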